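\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\Db}{\overline D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A corona theorem in the ball for slowly oscillating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the corona theorem in the unit ball of $\C^n$, with estimates independent of the number of generators, for algebras of bounded holomorphic functions whose invariant gradient is
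\[
o\Bigl(1\Big/\log\log\frac1{1-|z|}\Bigr).
\]
These include the multiplier algebra of the Bloch space, and algebras containing a copy of $H^\infty(\D)$. Using the recent counterexample of Pan, Wang and Yu, we show that $o(1)$ does not suffice for $n\ge2$: there are corona data in the little Bloch space with no solution even in the Bloch space, and hence none in BMOA. We also show that the positive result has no analogue in the polydisc.
\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}

\begin{description}
\item[$\B$, $\Sp$] the unit ball and sphere of $\C^n$, with normalized measures $dv$, $d\sigma$. For $n=1$ we write $\D$, $\T$.
\item[$x\cdot y$, $\la x,y\ra$] $x\cdot y=\sum x_jy_j$ and $\la x,y\ra=x\cdot\overline y$. The transpose is defined by $(V^\top x)\cdot y=x\cdot Vy$.
\item[$|\cdot|$, $\|\cdot\|$] the norm of a vector or an operator, and the norm of a function.
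\item[$s=s(z)$] the depth of the point $z$, $s(z)=\log\frac1{1-|z|^2}$.
\item[$\|\xi\|_z$, $\beta$] the invariant metric $\|\xi\|_z^2=\frac{|\xi|^2}{1-|z|^2}+\frac{|\la\xi,z\ra|^2}{(1-|z|^2)^2}$, and its distance function.
\item[$\varphi_z$] the involutive automorphism of $\B$ exchanging $0$ and $z$.
\item[$|DG|$, $|\Db G|$] the norms of $dG$ and $\overline\partial G$ in the invariant metric.
\item[$s\wedge t$, $t_+$] $\min(s,t)$ and $\max(t,0)$. A dot denotes $\partial/\partial t$.
\end{description}

\section{Introduction}

We study how much smoothness is needed for Carleson's corona theorem to hold in the ball.

A bounded holomorphic vector $f=(f_1,f_2,\dots)$ is called \emph{corona data} if $|f|\ge\delta>0$ everywhere. The corona problem asks for a bounded holomorphic solution of the Bezout equation
\begin{equation}\label{bez}
f\cdot g=1 .
\end{equation}
Carleson \cite{Car} solved it in the disc. Sasane and Treil \cite{ST}, motivated by Nikolski's work on the visibility of spectra \cite{Nik}, considered data in the disc with several bounded derivatives. They obtained equally smooth solutions, with bounds that do not depend on the number of generators. They also recorded the general expectation that such bounds hold for norms of a local nature.

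In several variables this expectation fails for the supremum norm, by a recent theorem of Pan, Wang and Yu.

\begin{theorem}[{\cite[Theorem 1.1]{PWY}}]\label{pwy}
Let $n\ge2$, let $\Omega$ be $\B$ or $\D^n$, and let $0<\delta_0<1$. There is a holomorphic $f:\Omega\to\C^2$ with $\delta_0<|f|<1$ for which \eqref{bez} has no bounded holomorphic solution.
\end{theorem}

For data continuous on the closed ball the problem is easy, since the maximal ideal space of the ball algebra is $\overline\B$. The following algebras fill the range between these two cases.

\begin{df}
A \emph{weight} is a positive nonincreasing function $\omega$ on $[0,\infty)$ such that, for some $K$,
\begin{equation}\label{wt}
\omega(t)\le K\omega(s)e^{|s-t|/4},\qquad s,t\ge0.
\end{equation}
The algebra $\A_\omega$ consists of the holomorphic functions on $\B$ with
\[
\|f\|_\omega=\|f\|_\infty+\sup_{z\in\B}\frac{|Df|(z)}{\omega(s(z))}<\infty .
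\]
The same formula defines $\A_\omega(E)$ for a Banach space $E$.
\end{df}

Recall that a holomorphic $g$ is in the \emph{Bloch space} if $|Dg|$ is bounded, and in the \emph{little Bloch space} if $|Dg|\to0$ at the sphere. The Bloch space contains BMOA and $H^\infty$.

If $\omega$ is integrable, the functions in $\A_\omega$ are continuous on $\overline\B$. If $\omega\equiv1$, then $\A_\omega=H^\infty(\B)$. In between, $\omega=(1+s)^{-1}$ gives the multipliers of the Bloch space, and for $\omega=(1+s)^{-1/2}$ the algebra already contains a copy of $H^\infty(\D)$.

Our main result is that the corona theorem with estimates holds in $\A_\omega$, in every dimension, as soon as
\begin{equation}\label{hyp}
\omega(s)\log s\to0\qquad(s\to\infty).
\end{equation}
For $n\ge2$ it fails for some weights that tend to zero. We do not determine the exact threshold, and we do not claim that \eqref{hyp} is necessary.

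\medskip
\noindent{\bf Plan of the paper.}
Section \ref{s:pos} proves the main result, Theorem \ref{main}. The proof does not use Theorem \ref{pwy}. Section \ref{s:neg} constructs little Bloch corona data without Bloch solutions (Theorem \ref{neg}). Section \ref{s:poly} shows that in the polydisc the corona theorem fails already for $\omega=(1+s)^{-1/2}$. The negative results are deduced from Theorem \ref{pwy}.

\medskip
In the disc, corona theorems are known for many algebras of discontinuous functions; see \cite{SW,Nic,Tol}. In the ball, most positive results give solutions in spaces that contain unbounded functions \cite{AC,OF}. The main exception is the theorem of Costea, Sawyer and Wick \cite{CSW1} on multipliers of the Drury--Arveson space and of smaller Besov--Sobolev spaces, which rests on the complete Pick property. To our knowledge, Theorem \ref{main} is new for $n\ge2$ even for multipliers of the Bloch space.

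Our proof uses neither the Koszul complex nor Carleson measures. We transport vectors along the radii by a linear differential equation and correct the result once by the Bergman projection. The damping in this equation is related to Jones's solution of the $\overline\partial$-equation \cite{Jo}, to the stopping times of Varopoulos \cite{Va}, and to the pseudoconcave sets of Berndtsson and Ransford \cite{BR}. It is controlled by a smooth version of the play operator of hysteresis theory \cite{KP}. The point is that this control can be \emph{delayed}, which makes the transport almost holomorphic.

Theorem 1 of \cite{CSW2} asserts that all corona data in $\B$ have solutions in BMOA. Theorem \ref{neg} contradicts this. Thus our argument shows that this assertion and Theorem \ref{pwy} cannot both be correct. We have not located the step of \cite{CSW2} that is responsible. The solutions in $H^\infty\cdot\mathrm{BMOA}$ obtained in \cite{AC} are not affected.

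\section{Estimates in the corona theorem for $\A_\omega$}\label{s:pos}

\begin{theorem}\label{main}
Let $n\ge1$ and $0<\delta\le1$, and let $\omega$ be a weight satisfying \eqref{hyp}. There is a constant $C(n,\delta,\omega)$ with the following property. If $f\in\A_\omega(\ell^2)$ satisfies
\begin{equation}\label{data}
\|f\|_\omega\le1,\qquad |f(z)|\ge\delta\quad(z\in\B),
\end{equation}
then there is $g\in\A_\omega(\ell^2)$ with $f\cdot g\equiv1$ and $\|g\|_\omega\le C(n,\delta,\omega)$.
\end{theorem}

\begin{corollary}
Under \eqref{hyp}, the ball is dense in the maximal ideal space of $\A_\omega$. In particular, it is dense in the maximal ideal space of the multiplier algebra of the Bloch space.
\end{corollary}

The first statement is the usual reformulation of the theorem for finitely many generators. For the second, recall that evaluation at $z$ has norm comparable to $1+s(z)$ on the Bloch space. By the product rule, the multipliers are therefore the bounded $f$ with $(1+s)|Df|$ bounded; see \cite[Chapter 3]{Zhu}.

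In this section $f$ satisfies \eqref{data}, and the constants in $\lesssim$ depend only on $n,\delta,\omega$. Put
\[
F_t(z)=f(r_tz),\qquad r_t=1-e^{-t},\quad t\ge1.
\]
We shall show that $F_T$ is close to the ideal generated by $f$, with coefficients that stay bounded as $T\to\infty$.

\begin{proposition}\label{key}
There is $T_0=T_0(n,\delta,\omega)$ such that for every $T\ge T_0$ there is a holomorphic function $V$ on $\B$, with values in the bounded operators on $\ell^2$, satisfying
\[
\|V\|_\omega\lesssim1,\qquad \|V^\top f-F_T\|_\infty\lesssim1/T .
\]
\end{proposition}

\subsection{Preliminaries for the proof}
We use the following standard facts; see \cite{Ru,Zhu}. Holomorphic maps between balls do not increase the invariant metric. A holomorphic $G$ satisfies $|DG|\le\|G\|_\infty$ and $|DG|(z)\lesssim\sup_{\beta(z,w)\le1}|G(w)|$. Moreover $|Ds|\le2$, and
\begin{equation}\label{lin}
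|D\la\,\cdot\,,w\ra|^2(z)=(1-|z|^2)\bigl(|w|^2-|\la z,w\ra|^2\bigr).
\end{equation}
In particular, the coordinate functions belong to $\A_\omega$.

\begin{lemma}\label{dil}
At a point of depth $s$ we have
\[
|\dot F_t|\lesssim\omega(s\wedge t)e^{-(t-s)_+},\qquad
|DF_t|\lesssim\omega(s\wedge t)e^{-(s-t)_+/2},\qquad
|D\dot F_t|\lesssim\omega(s\wedge t)e^{-|t-s|/2}.
\]
In particular $|\dot F_t|\lesssim\omega(t)$.
\end{lemma}

\begin{proof}
The number $1-r_t^2|z|^2$ lies between $e^{-(s\wedge t)}$ and $3e^{-(s\wedge t)}$. Hence $s\wedge t-\log3\le s(r_tz)\le s\wedge t$, and the formula for the metric gives
\[
\|r_t\xi\|_{r_tz}\le e^{-(s-t)_+/2}\|\xi\|_z .
\]
This proves the second estimate. The radial derivative $Rf=\sum z_j\partial_jf$ satisfies $|Rf|\le\omega(s)e^s$, and therefore also $|D(Rf)|\lesssim\omega(s)e^s$. Since $\dot F_t(z)=e^{-t}r_t^{-1}Rf(r_tz)$, the first and third estimates follow. The last assertion follows from the first estimate and \eqref{wt}.
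\end{proof}

\subsection{Setting up the transport equation}
Let $\eta=\delta/10$ and $\tau(t)=t-4\log t$. Choose $T_0$ so that, for $t\ge T_0$, we have $\tau(t)\ge t/2\ge2$, $\tau'(t)\ge1/2$, and
\begin{equation}\label{lag}
|\dot F_{\tau(t)}|\le\eta,\qquad |F_t-F_{\tau(t)}|\le\eta/2\qquad\text{on }\B .
\end{equation}
This is possible because $|F_t-F_{\tau(t)}|\lesssim\omega(\tau(t))\log\tau(t)$ by Lemma \ref{dil}. It is the only place where \eqref{hyp} is used. Fix $T\ge T_0$.

Let $\theta$ be a smooth nondecreasing function equal to $0$ on $[0,\eta]$ and to $1$ on $[2\eta,\infty)$. Put $\Theta(v)=\theta(|v|)v$ for $v\in\ell^2$. Regard $\ell^2$ as a real Hilbert space. Then $\Theta$ is smooth, and
\[
d\Theta(v)y=\theta(|v|)y+\theta'(|v|)|v|^{-1}\Re\la y,v\ra\,v
\]
defines a nonnegative operator of norm $\lesssim1$.

For each $z\in\B$ define $Y_t=Y_t(z)$, $t\ge T$, by
\[
\dot Y_t=\Theta(F_{\tau(t)}-Y_t),\qquad Y_T=F_{\tau(T)} .
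\]
Thus $Y_t$ follows the delayed path $F_{\tau(t)}$, but rests while it is within $\eta$ of that path. It depends smoothly on $z$.

\begin{lemma}\label{track}
For $t\ge T$,
\begin{gather}
|F_t-Y_t|\le\delta/4,\qquad 2\Re\la F_t-Y_t,\dot Y_t\ra\ge\eta|\dot Y_t|,\label{Y1}\\
|DY_t|\lesssim t^{-2}e^{(t-s)/2}.\label{Y2}
\end{gather}
\end{lemma}

\begin{proof}
Let $v=F_{\tau(t)}-Y_t$. Where $|v|\ge2\eta$, \eqref{lag} gives $\frac d{dt}|v|\le\eta-|v|<0$. So $|v|\le2\eta$ for all $t$, and $|F_t-Y_t|\le5\eta/2=\delta/4$. If $\dot Y_t\ne0$, then $|v|\ge\eta$ and $\dot Y_t$ is a positive multiple of $v$. Hence
\[
\Re\la F_t-Y_t,\dot Y_t\ra\ge(|v|-\eta/2)|\dot Y_t|\ge\eta|\dot Y_t|/2 .
\]

Let $\|\xi\|_z=1$ and $y_t=dY_t(\xi)$. Then $\dot y_t=d\Theta(v)\bigl(dF_{\tau(t)}(\xi)-y_t\bigr)$. As $d\Theta\ge0$, we get $\frac d{dt}|y_t|\lesssim|DF_{\tau(t)}|$. Lemma \ref{dil} gives $|DF_{\tau(t)}|\lesssim e^{(\tau(t)-s)/2}$, and the same bound holds for $|y_T|$ at $t=T$. Integrating, and using $\tau'\ge1/2$, we obtain $|y_t|\lesssim e^{(\tau(t)-s)/2}$. This is \eqref{Y2}.
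\end{proof}

We now often omit the index $t$. By \eqref{Y1}, $3\delta/4\le|Y|\le5/4$ and $|\la F,Y\ra|\ge|Y|(|Y|-\delta/4)\ge|Y|\delta/2$. So the vector
\[
p=\overline Y/\la F,Y\ra
\]
satisfies $F\cdot p=1$ and $|p|\le2/\delta$. With $\lambda=18/(\eta\delta^2)$, define operators $A_t=A_t(z)$ on $\ell^2$ by
\begin{equation}\label{A}
A_tu=-(\dot F\cdot u)\,p+2\lambda\la\dot F,Y\ra\bigl(u-(F\cdot u)p\bigr).
\end{equation}
Let $U(t,t_0)$, $t\ge t_0\ge T$, be the solution operator of the equation $\dot u=A_tu$. Since $F\cdot A_tu=-\dot F\cdot u$, the quantity $F_t\cdot u_t$ is constant along every solution.

\subsection{Boundedness of the transport}

\begin{lemma}\label{bdd}
For all $z\in\B$ and $t\ge t_0\ge T$ we have $|U(t,t_0)|\le6e^\lambda/\delta$.
\end{lemma}

\begin{proof}
Let $u$ be a solution and let $\mu=F\cdot u$. Let $\Pi=\Pi_t$ be the orthogonal projection onto the orthogonal complement of $\overline Y_t$, and put $q=\Pi u$. The vector $u-q$ is a multiple of $p$, so $u=q+(\mu-F\cdot q)p$. Consequently
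\begin{equation}\label{uq}
|u|\le3\delta^{-1}(|q|+|\mu|).
\end{equation}
Since $\Pi p=0$, we have $\dot q=2\lambda\la\dot F,Y\ra q+\dot\Pi u$. Also $|\dot\Pi|\le2|\dot Y|/|Y|\le3|\dot Y|/\delta$. Thus, for almost every $t$,
\[
\frac d{dt}|q|\le2\lambda\Re\la\dot F,Y\ra\,|q|+9\delta^{-2}|\dot Y|\,(|q|+|\mu|).
\]
Consider
\[
E=2\Re\la F,Y\ra-|Y|^2=|F|^2-|F-Y|^2 .
\]
By \eqref{Y1} we have $0\le E\le1$ and
\[
\dot E=2\Re\la\dot F,Y\ra+2\Re\la F-Y,\dot Y\ra\ge2\Re\la\dot F,Y\ra+\eta|\dot Y| .
\]
Therefore $\nu=e^{-\lambda E}|q|$ satisfies
\[
\dot\nu\le-\lambda\eta|\dot Y|\nu+9\delta^{-2}|\dot Y|(\nu+|\mu|)=9\delta^{-2}|\dot Y|\,(|\mu|-\nu).
\]
So $\nu$ cannot increase while it exceeds $|\mu|$, and $\nu(t)\le\max(\nu(t_0),|\mu|)\le|u(t_0)|$. Now apply \eqref{uq}.
\end{proof}

\subsection{Estimates of the derivatives}
The right side of \eqref{A} is a holomorphic function of $F$, $\dot F$ and $\overline Y$, linear in $\dot F$, and its denominator is bounded below. The functions $F_t$ and $\dot F_t$ are holomorphic in $z$. So only $Y_t$ contributes to $\overline\partial A_t$, and Lemmas \ref{dil} and \ref{track} give
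\begin{align}
|\Db A_t|&\lesssim|\dot F_t|\,|DY_t|\lesssim t^{-2}e^{-|t-s|/2},\label{A1}\\
|DA_t|&\lesssim|D\dot F_t|+|\dot F_t|\bigl(|DF_t|+|DY_t|\bigr)\lesssim\omega(s\wedge t)e^{-|t-s|/2}.\label{A2}
\end{align}
Also $|A_t|\lesssim e^{s-t}$. Differentiation in $z$ yields Duhamel's formula
\[
dU(t,T)=\int_T^tU(t,t')\,(dA_{t'})\,U(t',T)\,dt',
\]
and the same formula holds with $\overline\partial$ in place of $d$. By Lemma \ref{bdd} and the estimates above, $U(t,T)$ converges as $t\to\infty$, locally uniformly in $\B$ together with its first derivatives. The limit $U=U(z)$ satisfies $|U|\lesssim1$ and
\begin{align}
|\Db U|&\lesssim\kappa(s):=\int_T^\infty t^{-2}e^{-|t-s|/2}\,dt,\label{U1}\\
|DU|&\lesssim\int_T^\infty\omega(s\wedge t)e^{-|t-s|/2}\,dt\lesssim\omega(s).\label{U2}
\end{align}
The last inequality uses \eqref{wt}. Since $F_t\to f$ pointwise and $F_t\cdot u_t$ is conserved,
\begin{equation}\label{U3}
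U^\top f=F_T .
\end{equation}

\begin{proof}[Proof of Proposition \ref{key}]
Let $V=PU$, where $P$ is the Bergman projection. We have $\sup\kappa\le4/T^2$ and $\int_0^\infty\kappa\le4/T$. By \eqref{U1}, \eqref{U2} and Lemma \ref{berg} below,
\[
\|V-U\|_\infty\lesssim1/T,\qquad |DV|\lesssim\omega(s).
\]
Together with \eqref{U3} and the bound on $U$, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $T=T(n,\delta,\omega)$ so large that $\|V^\top f-F_T\|_\infty\le\delta/8$. We finish with a form of the Arens--Calder\'on trick, treating the error as an extra variable.

The homogeneous terms of the Taylor series of $f$ have supremum norm at most $1$. So there is $d=d(T,\delta)$ such that the Taylor polynomial of $F_T$ of degree $d$ is within $\delta/8$ of $F_T$ on $\B$. It has $N=\binom{n+d}n$ vector coefficients, and hence equals $Ja$, where $J:\C^N\to\ell^2$ is an isometry and $a$ is a $\C^N$-valued polynomial. Put $h=J^*V^\top f$. Then
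\[
\|h\|_\omega\lesssim1,\qquad\|h-a\|_\infty\le\delta/4 .
\]
Moreover $a$ belongs to the compact set $\mathcal P$ of $\C^N$-valued polynomials of degree at most $d$ with $7\delta/8\le|a|\le2$ on $\overline\B$.

Let $L=\overline\B\times\{y\in\C^N:|y|\le\delta/2\}$. As $L$ is compact and convex, it is the maximal ideal space of the uniform closure of the polynomials on $L$. For $a\in\mathcal P$ the vector $a(z)+y$ has no zeros on $L$. So there is a $\C^N$-valued polynomial $\gamma$ with
\begin{equation}\label{gam}
|(a(z)+y)\cdot\gamma(z,y)-1|<1/2\qquad\text{on }L.
\end{equation}
This is an open condition on $a$. By compactness, $\gamma$ can be chosen from a finite set that depends only on $n,\delta,\omega$.

Define
\[
g_0(z)=V(z)\,(J^*)^\top\gamma\bigl(z,h(z)-a(z)\bigr).
\]
Then $\|g_0\|_\omega\lesssim1$ by the chain rule. Also $f\cdot g_0=h\cdot\gamma(z,h-a)$, so $|f\cdot g_0-1|<1/2$ by \eqref{gam}. Therefore $g=g_0/(f\cdot g_0)$ solves \eqref{bez}, and $\|g\|_\omega\lesssim1$.\qed

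\subsection{Two estimates for the Bergman projection}
We include proofs of the estimates used above, which are of a standard kind. For a bounded $C^1$ function $G$ on $\B$ with values in a Banach space, let
\[
PG(z)=\int_\B\frac{G(w)\,dv(w)}{(1-\la z,w\ra)^{n+1}} .
\]

\begin{lemma}\label{berg}
{\rm(a)} If $|\Db G|\le\kappa(s)$, then $\|G-PG\|_\infty\le C_n\bigl(\sup\kappa+\int_0^\infty\kappa\bigr)$.

{\rm(b)} If $|DG|\le\omega(s)$ for a weight $\omega$, then $|D(PG)|\lesssim\omega(s)$.
\end{lemma}

\begin{proof}
(a) Fix $z$ and put $H(w)=G(\varphi_z(w))(1-\la w,z\ra)^{-n-1}$. Then $H(0)=G(z)$, and a change of variables gives $PG(z)=\int H\,dv$. For $\zeta\in\Sp$ and $r<1$, the Cauchy--Pompeiu formula yields
\[
\Bigl|\frac1{2\pi}\int_0^{2\pi}H(re^{i\vartheta}\zeta)\,d\vartheta-H(0)\Bigr|
\le\frac1\pi\int_{|x|<r}\frac{|\Db G|(\varphi_z(x\zeta))}{(1-|x|^2)\,|1-\la x\zeta,z\ra|^{n+1}}\,\frac{dA(x)}{|x|},
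\]
where $dA$ is area measure. Integrate against $2nr^{2n-1}dr\,d\sigma(\zeta)$ and use $1-|x|^{2n}\le n(1-|x|^2)$. We obtain
\[
|PG(z)-G(z)|\le\int_\B\frac{|\Db G|(\varphi_z(w))}{|1-\la w,z\ra|^{n+1}}\,\frac{dv(w)}{|w|^{2n-1}} .
\]
The region $|w|<1/2$ contributes at most $C_n\sup\kappa$. In the remaining region we drop the factor $|w|^{1-2n}$ and change variables back. This gives at most
\[
C_n\int_\B\frac{\kappa(s(w))\,dv(w)}{|1-\la z,w\ra|^{n+1}}
\le C_n'\int_0^1\kappa\Bigl(\log\frac1{1-r^2}\Bigr)\frac{2r\,dr}{1-r^2}=C_n'\int_0^\infty\kappa .
\]
Here we used $\int_\Sp|1-\la rz,\zeta\ra|^{-n-1}d\sigma(\zeta)\lesssim(1-r^2|z|^2)^{-1}$; see \cite[1.4.10]{Ru}.

(b) Integrate $|DG|$ along the geodesic from $z$ to $w$. By \eqref{wt} and $|Ds|\le2$,
\[
|G(w)-G(z)|\lesssim\omega(s(z))e^{\beta(z,w)/2}
\lesssim\omega(s(z))\frac{|1-\la z,w\ra|^{1/2}}{(1-|z|^2)^{1/4}(1-|w|^2)^{1/4}} .
\]
By \eqref{lin}, the invariant gradient in $z$ of the Bergman kernel is $\lesssim(1-|z|^2)^{1/2}|1-\la z,w\ra|^{-n-3/2}$. Since $P$ reproduces constants,
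\[
|D(PG)|(z)\lesssim\omega(s(z))(1-|z|^2)^{1/4}\int_\B\frac{(1-|w|^2)^{-1/4}\,dv(w)}{|1-\la z,w\ra|^{n+1}}\lesssim\omega(s(z)),
\]
again by \cite[1.4.10]{Ru}.
\end{proof}

\section{Failure of the corona theorem for little Bloch data}\label{s:neg}

\begin{theorem}\label{neg}
Let $n\ge2$. There are an integer $m$ and corona data $F:\B\to\C^m$ in the little Bloch space such that $F\cdot g=1$ has no solution in the Bloch space. There are also two-generator corona data in $H^\infty(\B)$ with no solution in the Bloch space.
\end{theorem}

Every bounded little Bloch function lies in $\A_\omega$ for some weight $\omega$ tending to zero. So \eqref{hyp} cannot be replaced by $\omega(s)\to0$, even if the solution is only required to be bounded.

We need a theorem of Aleksandrov \cite{Al}. In each dimension there are an integer $Q$ and $c\in(0,1)$ such that, for every $N\ge1$, there are homogeneous polynomials $W_{N,1},\dots,W_{N,Q}$ of degree $N$ with
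\begin{equation}\label{RW}
c\le\max_q|W_{N,q}|\le1\qquad\text{on the unit sphere.}
\end{equation}
We use the same $Q$ and $c$ in $\C^2$ and in $\C^n$.

\subsection{Slowing down the data}
The following construction by orthogonal increments is modelled on that of proper maps between balls \cite{Lo}.

\begin{lemma}\label{slow}
Let $m=Q+1$. For every $\varepsilon>0$ there is a polynomial map $\Lambda:\C^2\to\C^m$ such that $\Lambda(0)=0$, $c/2\le|\Lambda|\le2\sqrt Q$ on the unit sphere $S^3$, and $|D\Lambda|\le\varepsilon$ in the unit ball of $\C^2$.
\end{lemma}

\begin{proof}
Let $W$ be a homogeneous polynomial of degree $N$ with $|W|\le1$ on $S^3$. If $x,\xi\in S^3$ are orthogonal, Cauchy's estimate on the disc $\{x+w\xi:|w|\le N^{-1/2}\}$ gives $|dW_x(\xi)|\le2\sqrt N$. With Euler's identity this yields
\[
|\overline x_iW-N^{-1}\partial_iW|\le2N^{-1/2}\qquad\text{on }S^3 .
\]
Iterating this, and using the Stone--Weierstrass theorem, we get the following fact. Given $e\in C(S^3)$ and a tolerance, for all large $N$ the function $eW$ is within that tolerance of a holomorphic polynomial all of whose terms have degree at least $N/2$.

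Fix a large integer $l$. We construct $\Lambda_j=l^{-1/2}(h_0+\dots+h_j)$ for $0\le j\le l$, starting from $h_0(x)=(x_1,x_2,0,\dots,0)$. Suppose that $\Lambda_{j-1}$ has no zeros on $S^3$. Every complex vector bundle over $S^3$ is trivial, so the orthogonal complement of $\Lambda_{j-1}$ has a continuous orthonormal frame $e_1,\dots,e_Q$. The function $G=\sum_qW_{N,q}e_q$ is orthogonal to $\Lambda_{j-1}$, and $c^2\le|G|^2\le Q$.

For large $N$ we can therefore approximate $G$ by a polynomial $h_j$, with terms of degree at least $N/2$, so that $|h_j|\le2\sqrt Q$ and
\[
c^2/(2l)\le|\Lambda_j|^2-|\Lambda_{j-1}|^2\le2Q/l\qquad\text{on }S^3 .
\]
The sets $\{|Dh_i|>1/l\}$, $i<j$, are relatively compact in the ball, while $h_j\to0$ on compact sets as $N\to\infty$. So we can also arrange that the sets $\{|Dh_j|>1/l\}$ are pairwise disjoint.

For $\Lambda=\Lambda_l$ we get $c^2/2\le|\Lambda|^2\le2Q+1$ on $S^3$, and $|D\Lambda|\le l^{-1/2}(2\sqrt Q+2)$. It remains to take $l$ large.
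\end{proof}

Given such a $\Lambda$, choose $\delta_0<1$ with $|\Lambda(x)|\ge c/4$ for $\delta_0\le|x|\le1$. Take $f$ on $\B$ from Theorem \ref{pwy}, and put $\Phi=\Lambda\circ f$. Then
\begin{equation}\label{Phi}
c/4\le|\Phi|\le2\sqrt Q,\qquad|D\Phi|\le\varepsilon .
\end{equation}
Since $\Lambda(0)=0$, the components of $\Phi$ lie in the proper ideal of $H^\infty(\B)$ generated by $f_1,f_2$. So $\Phi\cdot g=1$ has no bounded solution.

\subsection{From Bloch solutions to bounded solutions}
For arbitrary $m$ define $b_N=(b_{N,1},\dots,b_{N,m})$ by
\[
b_{N,j}=\sum_{q=1}^QW_{N,q}^{\,(j-1)Q+q}.
\]
Then $\|b_N\|_\infty\le Q\sqrt m$, and $b_N\to0$ on compact subsets of $\B$.

\begin{lemma}\label{osc}
Let $\Phi:\B\to\C^m$ be bounded and holomorphic, and suppose that $\Phi\cdot g=1$ has no bounded solution. Let $\eta,M>0$, and put
\[
\Phi_N(z)=\Phi\bigl((1-N^{-1/2})z\bigr)+\eta\,b_N(z).
\]
For all large $N$ there is no holomorphic $g$ on $\B$ with $|Dg|\le M$ and
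\begin{equation}\label{app}
|\Phi_N\cdot g-1|\le|g|/N\qquad\text{for }|z|\le1-1/N .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that such a $g$ exists for infinitely many $N$. The constants below do not depend on $N$. Let $|z|=1-1/N$ and $z_\vartheta=e^{i\vartheta/N}z$, $0\le\vartheta\le2\pi$. This arc has invariant length at most $2\pi$, so $|g(z_\vartheta)-g(z)|\le2\pi M$. By \eqref{app},
\[
|\Phi_N(z_\vartheta)\cdot g(z)|\le C+|g(z)|/N .
\]
The first term of $\Phi_N$ varies by $O(N^{-1/2})$ along the arc, while $W_{N,q}(z_\vartheta)=e^{i\vartheta}W_{N,q}(z)$. Taking the Fourier coefficient in $\vartheta$ of index $k=(j-1)Q+q$, we get
\[
\eta\,|W_{N,q}(z)|^k\,|g_j(z)|\le C+CN^{-1/2}|g(z)| .
\]
By \eqref{RW}, $|W_{N,q}(z)|\ge c(1-1/N)^N\ge c/4$ for some $q$. Summing over $j$, we see that $|g(z)|\le C'$ when $N$ is large. By the maximum principle this holds for all $|z|\le1-1/N$. A normal limit of these functions $g$ is a bounded solution of $\Phi\cdot g=1$, which is a contradiction.
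\end{proof}

\subsection{Proof of Theorem \ref{neg}}
For $k\ge1$ take $\Phi$ as in \eqref{Phi} with $\varepsilon=1/k$. Apply Lemma \ref{osc} with $M=k$ and $\eta=c/(8kQ\sqrt m)$. We get integers $N_k$ and maps $\Psi_k=\Phi_{N_k}$, holomorphic near $\overline\B$, with
\[
c/8\le|\Psi_k|\le3\sqrt Q,\qquad|D\Psi_k|\le2/k .
\]
We shall place these maps in disjoint parts of the ball.

Fix $e\in\Sp$ and a unit vector $x_0\in\C^m$. Choose scalar multiples $L_k$ of unitary matrices with $L_k\Psi_k(e)=x_0$. The norms of $L_k^{\pm1}$ are bounded, and $a\le|L_k\Psi_k|\le1/a$ for some $a\in(0,1)$ independent of $k$. Choose a decreasing sequence $\theta_k>0$ with $\theta_1\le a/2$ and $\theta_k|L_k^{-1}|\le1/N_k$.

We construct disjoint relatively open sets $O_k\subset\overline\B$ tending to $e$, with $e\notin\overline O_k$, and automorphisms $\gamma_k$ fixing $e$. With $h_k=L_k\Psi_k\circ\gamma_k-x_0$, we require that
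\begin{enumerate}
\item $\sum_{j<k}|h_j|\le\theta_k/2$ on $O_k$;
\item $|h_k|+|Dh_k|\le2^{-k-1}\theta_k$ on $\B\setminus O_k$;
\item $\gamma_k^{-1}(\{|z|\le1-1/N_k\})\subset O_k$.
\end{enumerate}
The functions $h_j$, $j<k$, are continuous on $\overline\B$ and vanish at $e$. So (1) holds if $O_k$ is a small neighbourhood of a point $\zeta_k\in\Sp\setminus\{e\}$ close to $e$. Let $\gamma_k$ be a high iterate of a hyperbolic automorphism with attracting point $e$ and repelling point $\zeta_k$. Then (3) holds, and $\gamma_k$ maps $\overline\B\setminus O_k$ as close to $e$ as we wish. Since $|D\Psi_k|\to0$ at the sphere, (2) holds as well.

Put $F=x_0+\sum_kh_k$. Then
\[
|F-L_k\Psi_k\circ\gamma_k|\le\theta_k\quad\text{on }O_k,\qquad |F-x_0|\le\theta_1\quad\text{off }\textstyle\bigcup_kO_k .
\]
Hence $a/2\le|F|\le2/a$. Each $|Dh_k|$ tends to zero at the sphere, and $\sum_{k>k_0}|Dh_k|\le C/k_0+2^{-k_0}$ by (2). So $F$ is in the little Bloch space.

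Suppose that $F\cdot g=1$ with $|Dg|$ bounded. Put $g^{(k)}=L_k^\top\,g\circ\gamma_k^{-1}$. By (3),
\[
|\Psi_k\cdot g^{(k)}-1|\le\theta_k|L_k^{-1}|\,|g^{(k)}|\le|g^{(k)}|/N_k\qquad\text{for }|z|\le1-1/N_k .
\]
Also $|Dg^{(k)}|\le k$ for large $k$. This contradicts the choice of $N_k$.

For the second assertion, run the same argument with $m=2$, taking for $\Phi$ at every step the function given by Theorem \ref{pwy} with $\delta_0=1/2$. The bound $|D\Psi_k|\le2/k$ is lost, but it was used only for the little Bloch property.\qed

\section{Comparison with the polydisc and the disc}\label{s:poly}

In this section $\omega(s)=(1+s)^{-1/2}$. This weight satisfies \eqref{hyp} and is not square integrable. By a theorem of Aleksandrov, Anderson and Nicolau \cite{AAN}, there is an inner function $I$ on $\D$ with
\begin{equation}\label{inner}
\frac{(1-|z|^2)|I'(z)|}{1-|I(z)|^2}\le C\,\omega(s(z)).
\end{equation}
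Composing with a M\"obius map, we may assume that $I(0)=0$.

\begin{proposition}\label{poly}
For $n\ge2$ there are corona data $F:\D^n\to\C^2$ such that
\[
(1-|z_j|^2)\,|\partial_jF(z)|\le C\,\omega(s(z_j)),\qquad j=1,\dots,n,
\]
and $F\cdot g=1$ has no bounded holomorphic solution.
\end{proposition}

\begin{proof}
Take $f$ on $\D^n$ from Theorem \ref{pwy}. Put $\mathbf I(z)=(I(z_1),\dots,I(z_n))$ and $F=f\circ\mathbf I$. The derivative bound follows from \eqref{inner} and the Schwarz--Pick lemma.

Suppose that $g$ is a bounded solution. The boundary map of $\mathbf I$ preserves Haar measure on $\T^n$. So there is $G\in L^\infty(\T^n;\C^2)$ such that
\[
\int_{\T^n}G\,k=\int_{\T^n}g\,(k\circ\mathbf I),\qquad k\in L^1(\T^n).
\]
Let $k(w)=w^\alpha$, where $\alpha\in\mathbb Z^n$ has some $\alpha_j\ge1$. Then the right side vanishes on integrating in $z_j$, because $I(0)=0$. Thus $G\in H^\infty(\D^n;\C^2)$. Replacing $k$ by $f_1k$ and $f_2k$ gives $\int(f\cdot G)k=\int k$ for all $k$. So $f\cdot G=1$, a contradiction.
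\end{proof}

\begin{rem}
By \eqref{inner} and \eqref{lin}, the map $h\mapsto h(I(z_1))$ embeds $H^\infty(\D)$ in $\A_\omega$ on the ball of any dimension. Apply Theorem \ref{main} to the image of corona data on $\D$, restrict the solution to the first coordinate disc, and average as in the last proof. This gives a bounded solution for the original data. So Theorem \ref{main} contains Carleson's theorem, including the case of infinitely many generators.
\end{rem}

\end{document}
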